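# Field Chaos and Its Exceptions in Spherical Spin Glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how the equilibrium states of spherical mixed $p$-spin models change with the magnetic field and the temperature. Rizzo and Yoshino argued that, under one-step replica symmetry breaking (1RSB), a finite change of either parameter produces extensive level crossings and hence chaos. We prove chaos in the field for every spherical model, with even or odd interactions and any pattern of replica symmetry breaking. The overlap between the two systems concentrates exponentially at the solution of an explicit scalar equation. For a class of 1RSB models that contains the pure and the $3+4$ models, we decide chaos for every pair of points of the $(T,h)$ plane with at least one nonzero field. The pure $p$-spin model is exceptional. In a field it is chaotic in $T$ alone and in $h$ alone, but its glassy phase is covered by explicit curves along which no extensive crossing occurs. The proof reduces field chaos to disorder chaos on a band and uses only single-system free-energy formulas.

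## 1 Introduction

At low temperature the Gibbs measure of a mean-field spin glass is shared among many TAP states. The chaos problem asks whether the states that dominate at one temperature and field still matter after a small finite change of these parameters.

Rizzo and Yoshino [1], building on a picture of Krzakala and Martin [2], approached the question by counting states at fixed free energy and fixed magnetization or entropy. If this generalized complexity is smooth and the states can be continued, the dominant states are overtaken by states that were extensively higher. In a 1RSB model distinct states are uncorrelated, so chaos follows. Their argument is not rigorous, and they left the case of full replica symmetry breaking open.

Here we give proofs for spherical models, without assuming anything about the complexity or the continuation of states. Configurations are unit vectors $x=\sigma/\sqrt N\in\mathbb R^N$, and $dx$ is the uniform probability measure on the sphere. Let $\nu(t)=\sum_{p\ge2}\gamma_p^2t^p$ with $0<\nu(2)<\infty$, and let $H_\nu$ be the centered Gaussian field with $\mathbb E H_\nu(x)H_\nu(y)=N\nu(x\cdot y)$. For $\beta=1/T>0$, $h\ge0$ and a fixed unit vector $e$, the Gibbs measure is

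$$G_{\beta,h}(dx)\propto \exp\beta\,[H_\nu(x)+Nh\,e\cdot x]\,dx. \tag{1}$$

Two such measures $G_1,G_2$, with the same disorder, are called *chaotic* if there is a number $u_*$ such that, for every $\epsilon>0$ and some $K=K(\epsilon)$,

$$\mathbb E\,G_1\otimes G_2\big(|x\cdot y-u_*|\ge\epsilon\big)\le Ke^{-N/K}. \tag{2}$$

In a replica symmetric phase, (2) only expresses concentration. In a glassy phase it expresses extensive level crossing. Indeed, for a typical $x$ drawn from $G_1$, Markov's inequality shows that the whole cap $\{y:x\cdot y\ge u_*+\epsilon\}$ has an extensive excess of free energy at the new parameters. The value $u_*$ never exceeds the geometric mean of the smallest equilibrium overlaps of the two systems.

Our results are the following (Theorems 3 and 4).

- At fixed temperature, any two different fields are chaotic, for every $\nu$. If $\nu$ has at least two terms, the two temperatures may also be arbitrary.
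- If $(\nu'')^{-1/2}$ is strictly convex, any two different temperatures are chaotic in a fixed field $h>0$.
- For $\nu=t^p$ with $p\ge3$, and fields not both zero, chaos fails exactly when both points are glassy and have the same value of $h/q^{(p-1)/2}$. Here $q$ is the self-overlap of the dominant states.

In all the chaotic cases, $u_*$ is the smallest nonnegative solution of equation (14) below.

Field chaos in the Sherrington–Kirkpatrick model was derived by the replica method in [3, 4], among others. Rigorous results for even Ising models include [5, 6] and the recent proof of zero-field temperature chaos in the Sherrington–Kirkpatrick model by Aronow and Lopatto [7]. For spherical spins, Panchenko and Talagrand [8] proved field chaos in the $2$-spin model, which is replica symmetric in a field. Disorder chaos is known for even mixtures [9, 10], with a fixed-point equation of the same type as ours. In zero field, temperature chaos fails for pure models at low temperature [11], and holds for nearly pure mixtures at low temperature [12] and for certain generic even mixtures [13]. We know of no earlier proof of chaos under a change of the uniform field in a spherical model with broken replica symmetry. The phase diagram and the complexity of the pure model in a field were computed in [14, 15].

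The proofs in [8, 9, 10] use Guerra's bound for coupled systems, which needs convexity. We avoid that bound. Our main tools are Subag's bands with many replicas [16] and a geometric form of Bolthausen's iteration [17], close to the one used by Belius [18]. Splitting a spherical model along its Parisi measure is also central in [19], and comparing independent resamplings of the disorder is familiar from [20]. The new steps are a strict free-energy inequality for replicas that carry independent disorder, and the observation that a change of field supplies such disorder.

Section 2 recalls the single-system formulas. Section 3 proves a chaos criterion for any two jointly Gaussian spherical models, and Section 4 applies it to (1). Section 5 discusses the results and the case left open. Two band computations are given in the appendices.

## 2 Susceptibility and Contact Set

A *mixture* is a series $\xi(t)=\sum_{p\ge1}c_pt^p$ with $c_p\ge0$ and $\xi(2)<\infty$. It defines a centered Gaussian field $H$ on the unit ball with covariance $N\xi(x\cdot y)$. We absorb the temperature into $H$ and write

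$$Z=\int e^{H}dx,\qquad F(\xi)=\lim_{N\to\infty} N^{-1}\mathbb E\log Z.$$

The linear term is $\sqrt{Nc_1}\,z\cdot x$ with $z$ a standard Gaussian vector. Since $|z|=\sqrt N+O(1)$ and the other terms are isotropic, it can be replaced by $N\sqrt{c_1}\,e\cdot x$. This changes mean log-partition functions, with or without overlap constraints, by $o(N)$. Thus (1) corresponds to $\xi=\beta^2(\nu+h^2t)$.

We use three standard Gaussian facts.

- **(G1)** If a Gaussian field $U$ has variance at most $s^2$ on a fixed set $A$, then $\log\int_Ae^U$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2s^2}$. The largest deviation among $M$ such variables therefore has mean at most $Cs\sqrt{\log 2M}$.
- **(G2)** If the covariances of two centered Gaussian fields differ by at most $\Delta$, the corresponding means of $\log\int_Ae^U$ differ by at most $\Delta$.
- **(G3)** $\mathbb E\sup_{|x|\le1}|\nabla H(x)|\le CN$.

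A probability measure $\mu$ with compact support in $[0,1)$ has the *profile* $\phi(t)=\int_t^1\mu([0,s])\,ds$, a concave nonincreasing function. The Crisanti–Sommers formula [14], proved in [21] for even mixtures and in [22] in general, reads

$$F(\xi)=\min_\mu\ \frac12\Big[\xi'(0)\phi(0)+\int_0^1\Big(\xi''\phi+\frac1\phi-\frac1{1-t}\Big)dt\Big]. \tag{3}$$

The minimizer is unique. It is characterized by the condition that $\mu$ is carried by the *contact set* $S$ [21, 23], where

$$S=\operatorname*{argmax}_{[0,1)}f,\qquad f(t)=\xi(t)-\int_0^t\!\!\int_0^s\phi(r)^{-2}\,dr\,ds. \tag{4}$$

From now on $\phi$ is the optimal profile and $\chi=\phi(0)=1-\int t\,d\mu$. In zero field, $\beta\chi$ is the total susceptibility $\beta(1-\bar q)$ of [1].

We also need the ground-state formula [10, 24]. Rescaled to the sphere of radius $\sqrt q$, it is

$$E_\xi(q):=\lim_{N\to\infty}\frac1N\mathbb E\max_{|m|^2=q}H(m)=\inf_\psi\frac12\Big[\xi'(0)\psi(0)+\int_0^q\Big(\xi''\psi+\frac1\psi\Big)dt\Big]. \tag{5}$$

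The infimum is over positive, nonincreasing, concave functions on $[0,q]$. Both (3) and (5) allow odd interactions.

**The root.** Put $\rho=\min S$. Then

$$\rho\ \text{ is the smallest nonnegative solution of }\ \rho=\chi^2\xi'(\rho). \tag{6}$$

To see this, note that $\phi=\chi$ on $[0,\rho]$, so $f'=\xi'-t/\chi^2$ is convex there. If $\rho=0$, then $\xi'(0)=f'(0)\le0$, so $\xi'(0)=0$. If $\rho>0$, then $f'(\rho)=0$ and $f''(\rho)\le0$, so $f'$ is nonincreasing and nonnegative on $[0,\rho]$. It cannot vanish before $\rho$, since $f$ would then reach its maximum earlier. In particular, $\rho=0$ exactly when $\xi'(0)=0$.

**Bands.** For $0\le r<1$ and $c\le\xi'(r)$, define

$$\xi_{r,c}(t)=\xi\big(r+(1-r)t\big)-\xi(r)-c(1-r)t,\qquad \Lambda(r,c)=\tfrac12\log(1-r)+F(\xi_{r,c}).$$

Inserting the trial profile $\phi_r(t)=\phi(r+(1-r)t)/(1-r)$ in (3) gives

$$\Lambda(r,c)\le F(\xi)-\frac12\Big[\xi'(0)\chi+\int_0^r\Big(\xi''\phi+\frac1\phi\Big)dt\Big]+\frac12\big(\xi'(r)-c\big)\phi(r). \tag{7}$$

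When $c=\int_0^r\phi^{-2}$, the function (4) built from $\xi_{r,c}$ and $\phi_r$ equals $f(r+(1-r)t)-f(r)$. The characterization of the minimizer then gives the following.

**(B)** Suppose that $r\le\rho$ and $c=r/\chi^2$, or that $r\in S$ and $c=\xi'(r)$. Then $\phi_r$ is optimal for $\xi_{r,c}$, equality holds in (7), and the new contact set is the rescaled copy of $S\cap[r,1)$.

**Two systems.** A *pair* is a centered jointly Gaussian $(H_1,H_2)$ with

$$\mathbb EH_a(x)H_b(y)=N\xi_{ab}(x\cdot y),\qquad \xi_{ab}(t)=\sum_{p\ge1}C^p_{ab}t^p,$$

where each $C^p$ is a positive semidefinite $2\times2$ matrix and each $\xi_{aa}$ is a mixture. A subscript $a$ on $F,\chi,S,\rho$ refers to $\xi_{aa}$. Let

$$P(u)=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac1N\mathbb E\log\iint_{|x\cdot y-u|<\epsilon}e^{H_1(x)+H_2(y)}dx\,dy\ \le\ F_1+F_2 .$$

We call $u$ *admissible* if equality holds, and write $\mathcal O$ for the set of admissible values.

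By compactness and (G1), $\mathcal O$ is nonempty, and overlaps at a fixed distance from it have exponentially small mean Gibbs probability. Conversely, by Jensen's inequality, an open set of exponentially small mean probability does not meet $\mathcal O$. Hence (2) holds exactly when $\mathcal O=\{u_*\}$.

By (G2), admissibility passes to limits. If a sequence of pairs converges uniformly on $[-1,1]$, any limit of admissible values is admissible for the limiting pair.

## 3 Level Crossings and Private Couplings

For a pair, define matrices

$$Q^0=0,\qquad Q^{k+1}_{ab}=\chi_a\chi_b\,\xi_{ab}'(Q^k_{ab}). \tag{8}$$

**Theorem 1.** *The sequence $Q^k$ converges to a positive semidefinite matrix $Q$ with $Q_{aa}=\rho_a$. Suppose that one of the following holds.*

1. *One of $S_1,S_2$ is a single point.*
2. *For some $j\ge2$, the matrix of derivatives $M^j=\big(\xi^{(j)}_{ab}(Q_{ab})\big)_{a,b}$ remains positive semidefinite when one of its diagonal entries is slightly decreased.*

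*Then $\mathcal O=\{Q_{12}\}$, so (2) holds with $u_*=Q_{12}$.*

The matrix $M^j$ describes the $j$-spin couplings that remain once the response to the fields has been removed. Condition 2 says that one system then has a *private* coupling, independent of the other system. The proof first removes the fields, and then shows that a private coupling forces orthogonality.

### 3.1 Removing the fields

**Lemma 1.** *Put $D_{ab}=\chi_a\chi_b\xi'_{ab}(0)$, $\kappa_a=\sqrt{1-D_{aa}}$, and*

$$\hat\xi_{ab}(t)=\xi_{ab}(D_{ab}+\kappa_a\kappa_bt)-\xi_{ab}(D_{ab})-\xi'_{ab}(0)\kappa_a\kappa_bt. \tag{9}$$

*Then $\hat\xi$ defines a pair, and $\mathcal O(\xi)\subset D_{12}+\kappa_1\kappa_2\,\mathcal O(\hat\xi)$.*

*Proof.* By (6), $D_{aa}\le\rho_a<1$. The two linear terms are combinations of two independent standard Gaussian vectors, which are orthogonal and of length $\sqrt N$ up to $O(1)$ errors. By isotropy we may replace the linear terms by $Ng_a\cdot x$. Here $g_1,g_2$ are fixed vectors in the plane of the first two coordinates, with $g_a\cdot g_b=\xi_{ab}'(0)$.

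Write

$$x=\big(d_1,\sqrt{1-|d_1|^2}\,\hat x\big),\qquad y=\big(d_2,\sqrt{1-|d_2|^2}\,\hat y\big),$$

with $d_a$ in the unit disc and $\hat x,\hat y$ unit vectors in $\mathbb R^{N-2}$. The density of $d_a$ is proportional to $(1-|d_a|^2)^{(N-4)/2}$.

Fix $d_1,d_2$ and subtract from the nonlinear part of $H_a$ its value at $(d_a,0)$, which has mean zero. As functions of $\hat x$ and $\hat y$, the differences form a pair. Its covariance is (9) with $D_{ab}$ replaced by $d_a\cdot d_b$. The change from $N$ to $N-2$ is negligible by (G2). Denote its constrained free energy by $P_{d_1,d_2}$.

Let $u$ be admissible. The variables $(d_1,d_2,\hat u)$, with $\hat u=\hat x\cdot\hat y$, range over a compact set. Some point of this set, corresponding to overlap $u$, must carry the full free energy $F_1+F_2$ in all its neighbourhoods. Otherwise a finite cover and (G1) would contradict admissibility. By (G3) we can freeze $d_1,d_2$ in a small neighbourhood at a cost that vanishes with its size. At this point, therefore, $|d_a|<1$ and

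$$
\begin{aligned}
F_1+F_2&\le\sum_a\Big[g_a\cdot d_a+\tfrac12\log(1-|d_a|^2)\Big]+P_{d_1,d_2}(\hat u)\\
&\le\sum_a\Big[g_a\cdot d_a+\Lambda_a\big(|d_a|^2,|g_a|^2\big)\Big].
\end{aligned}\tag{10}
$$

Apply (7) with $r=|d|^2$ and $c=|g|^2=\xi'(0)$. Since $\phi$ is nonincreasing, we have $(\xi'(r)-\xi'(0))\phi(r)\le\int_0^r\xi''\phi$ and $\int_0^r1/\phi\ge r/\chi$. Hence

$$g\cdot d+\Lambda(|d|^2,|g|^2)\le F-\frac{|d-\chi g|^2}{2\chi}.$$

So (10) forces $d_a=\chi_ag_a$, which gives $d_a\cdot d_b=D_{ab}$. It also forces equality in its second line, which says that $\hat u\in\mathcal O(\hat\xi)$. ∎

### 3.2 A private coupling forces orthogonality

**Lemma 2.** *Let $H=X+Y$, where $X$ and $Y$ are independent fields with mixtures $\xi_X$ and $\xi_Y$. Let $\xi=\xi_X+\xi_Y$ have no linear term, and suppose that $\xi_Y\ne0$ or $S=\{0\}$. For every $w\in(0,1)$ there is $K$ with the following property. If $v$ is a random unit vector and $(v,X)$ is independent of $Y$, the Gibbs measure $G$ of $H$ satisfies*

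$$\mathbb E\,G(x\cdot v\ge w)\le Ke^{-N/K}.$$

*Proof.* Let $Y_1,Y_2,\dots$ be copies of $Y$, independent of each other and of $(v,X)$. For a set $J$ of $n$ indices, put

$$Z_J(q,\delta)=\int \mathbf 1\big\{|x^i\cdot x^j-q|\le\delta\ \text{ for all } i\ne j\big\}\,\exp\sum_{j\in J}(X+Y_j)(x^j)\prod_{j\in J}dx^j .$$

Many replicas with mutual overlap $q$ lie in a band around a common centre. This centre can gain energy from $X$, but not from the independent fields $Y_j$. Appendix A makes this precise. For $0<q<1$,

$$\limsup_{\delta\downarrow0}\ \sup_{n\ge1/\delta}\ \limsup_{N\to\infty}\frac{\mathbb E\log Z_J(q,\delta)}{nN}\ \le\ \Gamma(q):=E_{\xi_X}(q)+\Lambda\big(q,\xi_X'(q)\big), \tag{11}$$

and for $q=1$ the left side is $-\infty$.

*Step 1: $\Gamma(q)<F$ for every $q\in(0,1)$.* In formula (5) for $\xi_X$, use the trial function $\psi=\phi+\epsilon(q-t)$, where $\phi$ is the optimal profile of $\xi$. The derivative of the functional at $\epsilon=0$ is

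$$\frac12\int_0^q(\xi_X''-\phi^{-2})(q-t)\,dt=\frac12\big[f(q)-\xi_Y(q)\big].$$

By (6), $0\in S$, so $f(q)\le f(0)=0$. Under either hypothesis the derivative is strictly negative. Thus

$$E_{\xi_X}(q)<\frac12\int_0^q\Big(\xi_X''\phi+\frac1\phi\Big)dt.$$

Adding (7) with $r=q$ and $c=\xi_X'(q)$, we obtain

$$\Gamma(q)<F-\frac12\int_0^q\xi_Y''(t)\big[\phi(t)-\phi(q)\big]dt\le F. \tag{12}$$

*Step 2: replicas in a cap.* By (11), (12) and compactness, we can cover $[w^2/2,1]$ by finitely many intervals $I_k=(q_k-\delta_k,q_k+\delta_k)$, and choose $c>0$ and $n>2/w^2$, so that

$$\limsup_N\frac{\mathbb E\log Z_J(q_k,\delta_k)}{nN}\le F-3c\qquad\text{for every }k.$$

Any $n$ points in the cap $\{x\cdot v\ge w\}$ have a barycentre of squared length at least $w^2$. Their mutual overlaps therefore cannot all be below $w^2/2$. By Ramsey's theorem there is $n'$, independent of $N$, such that any $n'$ points in the cap contain $n$ points whose mutual overlaps lie in a single $I_k$.

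Let $Z^j_v$ be the integral of $e^{X+Y_j}$ over the cap. Then

$$\prod_{j\le n'}Z_v^j\le\sum_{J,k}Z_J(q_k,\delta_k)\prod_{j\notin J}Z_v^j,$$

where $J$ runs over the $n$-element subsets of $\{1,\dots,n'\}$. Dividing by the left side gives

$$\big(\min_jZ_v^j\big)^n\le C\max_{J,k}Z_J(q_k,\delta_k).$$

The right side does not involve $v$. By (G1), the event $\min_jZ_v^j>e^{N(F-2c)}$ has exponentially small probability.

Given $(v,X)$, the variables $Z_v^j$ are independent and identically distributed. Jensen's inequality gives

$$\mathbb P\big(Z_v^1>e^{N(F-2c)}\big)^{n'}\le\mathbb P\big(\min_jZ_v^j>e^{N(F-2c)}\big).$$

Finally, $Z\ge e^{N(F-c)}$ outside an event of exponentially small probability, again by (G1). The lemma follows. ∎

### 3.3 Proof of Theorem 1

By (6), $Q^k_{aa}$ increases to $\rho_a$. Put $\kappa_{a,k}=\sqrt{1-Q^k_{aa}}$ and $L_{ab}^k=\kappa_{a,k}\kappa_{b,k}$. We claim that $k$ applications of Lemma 1 produce the pair

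$$\xi^{[k]}_{ab}(t)=\xi_{ab}\big(Q^k_{ab}+L^k_{ab}t\big)-\xi_{ab}(Q^k_{ab})-\frac{Q^k_{ab}}{\chi_a\chi_b}L^k_{ab}\,t. \tag{13}$$

This is true for $k=0$. If it holds for $k$, then (B) shows that the value of $\chi$ for $\xi^{[k]}_{aa}$ is $\chi_a/\kappa_{a,k}^2$. The matrix $D$ of Lemma 1 then has entries $(Q^{k+1}_{ab}-Q^k_{ab})/L^k_{ab}$, and substitution in (9) gives (13) for $k+1$.

Since $D$ is positive semidefinite, so is $Q^{k+1}-Q^k$. The diagonal entries of $Q^k$ converge, so the whole matrix converges to some $Q$. The pairs (13) converge uniformly to a pair $\xi^{[\infty]}$. By (8) this pair has no linear term, and its coefficient of $t^j$ is $(L^\infty_{ab})^jM^j_{ab}/j!$ for $j\ge2$.

Let $u\in\mathcal O(\xi)$. By Lemma 1, $(u-Q^k_{12})/L^k_{12}$ is admissible for $\xi^{[k]}$. Hence $(u-Q_{12})/L^\infty_{12}$ is admissible for $\xi^{[\infty]}$.

Under condition 2, one Hamiltonian of the limiting pair, say the second, can be written as $X+Y$. Here $Y$ is a nonzero $j$-spin field, independent of $X$ and of the first Hamiltonian. Under condition 1, (B) shows that one Hamiltonian, say the second, has contact set $\{0\}$, and we take $Y=0$.

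In both cases, apply Lemma 2 with $\pm v$ drawn from the Gibbs measure of the first Hamiltonian. It shows that no nonzero overlap is admissible for $\xi^{[\infty]}$. Thus $u=Q_{12}$. ∎

Theorem 1 also gives disorder chaos with odd interactions. If some $C^j$ with $j\ge2$ is nonsingular, so is $M^j$, because $M^j-j!\,C^j$ is positive semidefinite by the Schur product theorem. This removes the evenness assumption of [9].

In the opposite direction, Appendix B proves the following by adapting Subag's TAP representation [16].

**Theorem 2.** *Let $t_a\in S_a$ be positive. Suppose that, on the unit sphere, $H_2(\sqrt{t_2}\,x)$ is a fixed positive multiple of $H_1(\sqrt{t_1}\,x)$. Then $\sqrt{t_1t_2}$ is admissible.*

## 4 Spherical $p$-spin Models in a Field

For two points $(\beta_a,h_a)$ in (1) we have $\xi_{ab}=\beta_a\beta_b(\nu+h_ah_bt)$. The off-diagonal entry of (8) increases to $u_*$, the smallest nonnegative solution of

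$$u=\beta_1\beta_2\,\chi_1\chi_2\,\big[\nu'(u)+h_1h_2\big]. \tag{14}$$

It satisfies $u_*\le\sqrt{\rho_1\rho_2}$, and it vanishes if one of the fields does.

Put $\omega=(\nu'')^{-1/2}$. This function is strictly convex for every pure model with $p\ge3$. It is also strictly convex for the $3+4$ model studied in [1], since $\log\omega$ is strictly convex there.

**Theorem 3.** *The two systems satisfy (2), with $u_*$ given by (14), in each of the following cases.*

- *(a) $h_1\ne h_2$, and $\nu$ has at least two terms.*
- *(b) $h_1\ne h_2$ and $\beta_1=\beta_2$.*
- *(c) $h_1=h_2>0$ and $\rho_1\ne\rho_2$.*
- *(d) $h_1=h_2>0$, $\beta_1\ne\beta_2$, and $\omega$ is strictly convex.*

For the pure model, call a point *glassy* if $h>0$ and $S=\{\rho,q\}$ with $\rho<q$. By Lemma 3 below, this includes every point with $h>0$ where replica symmetry is broken.

**Theorem 4.** *Let $\nu=t^p$ with $p\ge3$, and suppose that $h_1,h_2$ are not both zero.*

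- *(a) Chaos fails if and only if both points are glassy and have the same value of $\eta=h/q^{(p-1)/2}$. Otherwise (2) holds with $u_*$ given by (14).*
- *(b) When chaos fails, both $\sqrt{\rho_1\rho_2}$ and $\sqrt{q_1q_2}$ are admissible. For some $\tau>0$ the two points lie on the curve*

$$h=\eta\,s^{(p-1)/2},\qquad T=\tau\,s^{p/2-1}(1-s),\qquad s>1-\tfrac2p, \tag{15}$$

  *at the parameter values $s=q_1$ and $s=q_2$.*
- *(c) Every glassy point lies on such a curve, at $s=q$. The entire arc $q\le s<1$ consists of glassy points with the same $\eta$.*

### 4.1 The resonance condition

**Proposition.** *If $h_1,h_2$ are not both zero, then $\mathcal O=\{u_*\}$ unless both fields are positive, both contact sets have more than one point, and*

$$\frac{h_1^2}{\rho_1^{\,p-1}}=\frac{h_2^2}{\rho_2^{\,p-1}}\qquad\text{for every $p$ with }\gamma_p\ne0. \tag{16}$$

*Proof.* If a contact set is a single point, Theorem 1 applies. This covers purely quadratic $\nu$. In that case $f''$ is nonincreasing. For the system with $h>0$ we have $f'(0)>0=f'(\rho)$, so $f''<0$ from $\rho$ onwards and $S=\{\rho\}$.

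Otherwise $\nu''$ is strictly increasing. Up to a rescaling by $\beta_a\beta_b$, which does not affect condition 2,

$$M^2=\begin{pmatrix}\nu''(\rho_1)&\nu''(u_*)\\ \nu''(u_*)&\nu''(\rho_2)\end{pmatrix}.$$

If $h_1=0<h_2$, then $\rho_1=u_*=0<\rho_2$. The second diagonal entry can be lowered to $\nu''(0)$, so condition 2 holds. The case $h_2=0<h_1$ is symmetric.

Suppose that both fields are positive. If $M^2$ is nonsingular, condition 2 holds. If it is singular, the inequalities

$$\nu''(u_*)^2\le\nu''(\sqrt{\rho_1\rho_2})^2\le\nu''(\rho_1)\nu''(\rho_2)$$

force $u_*=\sqrt{\rho_1\rho_2}$. Equations (6) and (14) then give

$$\big[\nu'(\sqrt{\rho_1\rho_2})+h_1h_2\big]^2=\big[\nu'(\rho_1)+h_1^2\big]\big[\nu'(\rho_2)+h_2^2\big].$$

This is equality in the Cauchy–Schwarz inequality for the two vectors with components $h_a$ and $\sqrt p\,\gamma_p\,\rho_a^{(p-1)/2}$, $p\ge2$. They are therefore proportional, which is (16). ∎

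If (16) holds for two values of $p$, then $\rho_1=\rho_2$ and $h_1=h_2$. If it holds with $h_1=h_2>0$, then $\rho_1=\rho_2$. This proves Theorem 3(a) and (c).

### 4.2 One-step models

For a single system put $\psi=\beta\phi$ and

$$V(t)=\frac{f(t)}{\beta^2}=\nu(t)+h^2t-\int_0^t\!\!\int_0^s\psi^{-2}.$$

The first assertion of the next lemma is Talagrand's criterion for at most one step of symmetry breaking [21].

**Lemma 3.** *Let $h>0$ and let $\omega$ be strictly convex. Then $S$ has at most two points. If $S=\{\rho,q\}$ with $\rho<q$, then $q$ and the restriction of $\psi$ to $[0,q]$ are determined by $\nu$, $h$ and $\rho$. Moreover,*

$$\psi(q)=\beta(1-q),\qquad 1-q<\omega(q)/|\omega'(q)| .$$

*Proof.* The sign of $V''$ is that of the strictly concave function $\psi-\omega$, so $V''$ has at most two zeros. By Rolle's theorem, it has two zeros strictly between any two contact points. Hence $S$ has at most two points.

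Let $S=\{\rho,q\}$. Since $\mu$ is carried by $S$, the function $\psi$ equals $\beta(1-t)$ for $t\ge q$. On $[0,\rho]$ it equals

$$\psi_0=\sqrt{\rho/(\nu'(\rho)+h^2)}$$

by (6). On $[\rho,q]$ it equals $\psi_0-\ell(t-\rho)$ for some $\ell\ge0$.

On the interval of $t\ge\rho$ where this linear function is positive, define $V_\ell$ by

$$V_\ell(\rho)=V_\ell'(\rho)=0,\qquad V_\ell''=\nu''-\big[\psi_0-\ell(t-\rho)\big]^{-2}.$$

It agrees with $V-V(\rho)$ on $[\rho,q]$. Both zeros of $V_\ell''$ lie before $q$, so $V_\ell''<0$ from $q$ onwards. Thus $V_\ell\le0$ on its whole domain, with equality only at $\rho$ and $q$.

Suppose that a larger slope $\ell'$ had the same property, with second zero $q'$. Then $V_\ell(q')>V_{\ell'}(q')=0$, a contradiction. So $\ell$ is determined by $\nu,h,\rho$, and hence so is $q$.

Finally, $\psi-\omega$ is negative and has negative right derivative at $q$, because $q$ lies beyond its second zero. This gives $\beta(1-q)<\omega(q)$ and $\beta>|\omega'(q)|$, and the last inequality follows. ∎

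*Proof of Theorem 3(d).* If $\mathcal O\neq\{u_*\}$, the Proposition gives $\rho_1=\rho_2$, and both contact sets have two points. By Lemma 3 the systems have the same $q$ and the same $\beta(1-q)$. Hence $\beta_1=\beta_2$. ∎

### 4.3 The pure model

For $\nu=t^p$ and $\lambda>0$, the substitution

$$t=\lambda\tilde t,\qquad h=\lambda^{(p-1)/2}\tilde h,\qquad \psi(t)=\lambda^{1-p/2}\tilde\psi(\tilde t) \tag{17}$$

multiplies $V$ by $\lambda^p$ and preserves its form. Lemma 3 gives $1-q<2q/(p-2)$, that is, $q>1-2/p$.

*Proof of Theorem 4.* Suppose that $\mathcal O\ne\{u_*\}$. By the Proposition, both points are glassy and (16) holds. Rescale system $a$ with $\lambda=\rho_a$. The two systems then have the same field and the same root.

The uniqueness argument of Lemma 3 applies after rescaling, since $\omega$ is strictly convex on all of $(0,\infty)$. It shows that the systems have the same ratio $q/\rho$ and the same rescaled profile up to that point. They therefore share the values of $\eta$ and of

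$$1/\tau:=q^{p/2-1}\psi(q)=\beta q^{p/2-1}(1-q).$$

This places both points on the curve (15).

Conversely, let both points be glassy with the same $\eta$. Then

$$H_a(\sqrt{q_a}\,x)=\beta_aq_a^{p/2}\big[H_\nu(x)+N\eta\,e\cdot x\big].$$

The same proportionality holds for the equivalent Gaussian field. By Theorem 2, $\sqrt{q_1q_2}$ is admissible. It exceeds $u_*$, so the Proposition forces (16). Theorem 2 now applies to the two roots as well, and $\sqrt{\rho_1\rho_2}$ is admissible. Chaos fails, and (a) and (b) are proved.

For (c), start from a glassy point $(\beta,h)$, and take $s\in[q,1)$. Let $(\beta^*,h^*)$ be the point of (15) with parameter $s$, and put $\lambda=s/q$. Define

$$\psi^*(t)=\lambda^{1-p/2}\psi(t/\lambda)\quad(t\le s),\qquad \psi^*(t)=\beta^*(1-t)\quad(t\ge s).$$

By (15) this function is continuous. After the rescaling (17) it equals $\psi$ up to $q$, and then decreases at the rate

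$$\beta^*\lambda^{p/2}=\beta\lambda\,\frac{1-q}{1-s}\ \ge\ \beta .$$

It is therefore concave, and $\psi^*/\beta^*$ is the profile of a measure carried by $\{\lambda\rho,s\}$. Its rescaled function $V$ equals the old one up to $q$ and is no larger afterwards. The maximum is thus attained exactly at $\lambda\rho$ and $s$. By (4) this is the optimal profile, so $(\beta^*,h^*)$ is glassy with the same $\eta$. ∎

*Proof of Theorem 3(b).* Only pure models with $p\ge3$ remain. The temperature is strictly decreasing along (15), so two distinct points of one curve cannot have the same temperature. ∎

The glassy region is not empty. If $S=\{\rho\}$, then $\chi=1-\rho$. For fixed $h>0$, (6) forces $\rho\to1$ as $\beta\to\infty$, while (6) and $f''(\rho)\le0$ give $h^2\ge p(p-2)\rho^{p-1}$. Hence every field with $0<h^2<p(p-2)$ is glassy at low enough temperature.

## 5 Discussion

The mechanism of field chaos in spherical models is geometric. In a field, the equilibrium configurations lie in a band around a root of squared length $\rho$. The effective two-spin couplings on this band are obtained by contracting the higher-order couplings with the root. Changing the field moves the root, and so exposes couplings that the first system does not see. Field chaos then becomes disorder chaos. This argument does not depend on the number of steps of symmetry breaking, and it settles for spherical spins the link between a change of field and chaos that [1] left open beyond 1RSB.

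The curves (15) show that a finite change of the parameters need not cause extensive crossings, even when each parameter does so separately. Along them, the angular parts of the dominant TAP states maximize one fixed function, $H_\nu(x)+N\eta\,e\cdot x$. They extend into the $(T,h)$ plane the familiar non-chaotic line $h=0$ of the pure model. By Theorem 3(a), adding any second interaction order removes them.

All our statements concern the exponential scale. Along (15) we show that a large overlap has no extensive free-energy cost, but we do not compute its limiting probability. We also do not track the constant $K$ in (2) as the two points merge.

One case remains undecided here. At equal fields, Theorem 2 shows that chaos fails when the two contact sets share two positive points. We do not treat equal fields with $\rho_1=\rho_2$ when both contact sets are nontrivial and share no other point. For $h>0$ this cannot occur if $\omega$ is strictly convex. For $h=0$ it is the problem of zero-field temperature chaos, on which we add nothing to [11, 12, 13].

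## Appendix A

Here we estimate the free energy of many replicas in one band and prove (11). The construction and its uniform concentration are due to Subag [16]. We add the independent fields $Y_j$.

Let $X,Y_1,Y_2,\dots$ be independent, with mixtures $\xi_X$ and $\xi_Y$, and put $\xi=\xi_X+\xi_Y$. A linear term is allowed in $X$. Fix $q\in(0,1)$. For $|m|^2=q$, small $\delta$ and $n\ge1/\delta$, let

$$B(m)=\{x:|x|=1,\ |x\cdot m-q|\le\delta\},$$

$$B_n(m)=\{(x^j)\in B(m)^n:|x^i\cdot x^j-q|\le\delta\ \text{ for } i\ne j\},$$

$$W(m)=\frac1{nN}\log\int_{B_n(m)}\exp\sum_{j\le n}\big[X(x^j)-X(m)+Y_j(x^j)\big].$$

Constants $C$ depend only on $q$ and the mixtures. We write $o_\delta$ for an error whose upper limit as $N\to\infty$ tends to zero with $\delta$, uniformly in $n\ge1/\delta$.

On $B_n(m)$ we have $|(x^i-m)\cdot(x^j-m)|\le3\delta$ for $i\ne j$. Hence

$$\big\|\big((x^i-m)\cdot(x^j-m)\big)_{i,j}\big\|_{\rm op}\le4+3n\delta\le7n\delta. \tag{18}$$

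In particular the barycentre $\bar x$ satisfies $|\bar x-m|^2\le7\delta$.

**Fluctuations.** For $i\ne j$, the covariance of $X(x^i)-X(m)$ and $X(x^j)-X(m)$ is at most $CN\delta$ in absolute value. The exponent in $W$ therefore has variance at most $CNn^2\delta$. By isotropy, $\mathbb EW(m)$ does not depend on $m$. For any fixed set $\mathcal N$ of at most $(C/\delta)^N$ centres, (G1) gives

$$\mathbb E\max_{m\in\mathcal N}|W(m)-\mathbb EW|\le C\sqrt{\delta\log(1/\delta)}. \tag{19}$$

**Mean.** Subtract from the exponent the linear term

$$\sum_j\nabla X(m)\cdot(x^j-m)=n\nabla X(m)\cdot(\bar x-m).$$

By (18) and (G3), this changes $\mathbb EW$ by $o_\delta$.

Next replace $x^j$ in the exponent by $m+\sqrt{1-q}\,\hat x^j$, where $\hat x^j$ is the normalized projection of $x^j$ on $m^\perp$. Each point moves by at most $C\delta$, so this also costs $o_\delta$. The band has volume $\exp N[\frac12\log(1-q)+o_\delta]$, and $\hat x^j$ is uniform and independent of $x^j\cdot m$.

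The $j$-th term of the exponent is now the centered variable $Y_j(m)$ plus a field in $\hat x^j$ with mixture $\xi_{q,\xi_X'(q)}$. Dropping the constraints between replicas gives

$$\mathbb EW\le\Lambda\big(q,\xi_X'(q)\big)+o_\delta. \tag{20}$$

**Proof of (11).** Let $\mathcal N$ be a $\delta$-net of the sphere of radius $\sqrt q$, with at most $(3/\delta)^N$ points. If all mutual overlaps of $x^1,\dots,x^n$ are within $\delta$ of $q$, then $\bar x\cdot x^j$ and $|\bar x|^2$ are within $2\delta$ of $q$. So $\bar x$ is within $C\delta$ of some $m\in\mathcal N$, and the replicas belong to $B_n(m)$ taken with width $C\delta$. With $W$ taken at this width,

$$\frac{\log Z_J(q,\delta)}{nN}\le\frac{\log(3/\delta)}n+\frac1N\max_{|m|^2=q}X(m)+\max_{m\in\mathcal N}W(m).$$

Taking expectations and using (19) and (20) proves (11).

For $q=1$, all replicas lie in the cap $\{x\cdot x^1\ge1-\delta\}$, of volume at most $(2\delta)^{N/2+o(N)}$. By (G3), the maximum of the exponent has mean at most $CnN$. The left side of (11) is therefore $-\infty$.

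## Appendix B

Here we prove Theorem 2. The first two steps concern a single system and a positive contact point $q\in S$. We use Appendix A with $X=H$ and $Y=0$.

**The TAP identity.** We first show that

$$E_\xi(q)+\Lambda(q,\xi'(q))=F(\xi). \tag{21}$$

By (B), it suffices to check that the restriction of $\phi$ to $[0,q]$ minimizes the convex functional in (5). Since $f'(0)=\xi'(0)$ and $f'(q)=0$, the derivative of this functional at $\phi$ in the direction $\psi-\phi$ is

$$-\frac12\int_0^qf'\,(\psi'-\phi')\,dt.$$

Write $-\psi'(t)=\alpha([0,t])$ with $\alpha$ a positive measure. Then

$$-\int_0^q f'\psi'\,dt=\int\big[f(q)-f(s)\big]\,\alpha(ds)\ge0,$$

because $f(q)$ is the maximum of $f$. For $\psi=\phi$ this integral vanishes, because $\mu$ is carried by $S$. The derivative is thus nonnegative, and (21) follows.

**Orthogonal replicas cost nothing.** Let $\tilde H$ have the mixture $\zeta=\xi_{q,\xi'(q)}$, which has no linear term. For $s\in(0,1)$, give replica $j$ the Hamiltonian $\sqrt{1-s}\,\tilde H+\sqrt s\,\tilde H_j$, where the $\tilde H_j$ are independent copies of $\tilde H$.

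By Lemma 2, samples from these $n$ Gibbs measures have all mutual overlaps at most $\delta'$ in absolute value, with probability tending to one, for any fixed $\delta'>0$. By (G1), the free energy with this constraint is $nF(\zeta)$. By (G2), setting $s=0$ changes it by at most $n^2s\,\zeta(1)$. Since $s$ is arbitrary, the constrained free energy is $nF(\zeta)$ also at $s=0$.

Replicas in a band of width $\delta/C$ with $|\hat x^i\cdot\hat x^j|\le\delta/C$ belong to $B_n(m)$. The computation leading to (20) therefore gives the matching bound

$$\mathbb EW\ge\Lambda(q,\xi'(q))-o_\delta. \tag{22}$$

**A common centre.** Let $\hat m$ maximize $H_1(\sqrt{t_1}\,\cdot)$ over a fixed $\delta$-net of the unit sphere, with at most $(3/\delta)^N$ points. By hypothesis it also maximizes $H_2(\sqrt{t_2}\,\cdot)$ there. Put $m_a=\sqrt{t_a}\,\hat m$. By (G3),

$$\mathbb EH_a(m_a)\ge N\big(E_{\xi_{aa}}(t_a)-o_\delta\big).$$

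Combining this with (19), (21) and (22), we find that $\pi_a=G_a^{\otimes n}(B_n(m_a))$ satisfies

$$\frac1{nN}\mathbb E\log\pi_a\ge-o_\delta,\qquad a=1,2. \tag{23}$$

Fix $\epsilon>0$ and $y\in B(m_2)$. Then $m_1\cdot y=\sqrt{t_1t_2}+O(\delta)$. By (18), any $(x^j)\in B_n(m_1)$ satisfies

$$\sum_j\big((x^j-m_1)\cdot y\big)^2\le7n\delta.$$

For small $\delta$, at least half of the $x^j$ therefore belong to $A_y=\{x:|x\cdot y-\sqrt{t_1t_2}|<\epsilon\}$. This gives $\pi_1\le2^nG_1(A_y)^{n/2}$. We also have $\pi_2\le G_2(B(m_2))^n$. Integrating over $y\in B(m_2)$,

$$G_1\otimes G_2\big(|x\cdot y-\sqrt{t_1t_2}|<\epsilon\big)\ge\tfrac14\,\pi_1^{2/n}\,\pi_2^{1/n}.$$

Take logarithms and expectations, use (23), and let $N\to\infty$ and then $\delta\downarrow0$. This shows that $\sqrt{t_1t_2}$ is admissible. ∎
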